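\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clx}{\mathcal{X}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}

\begin{document}

\title[Jordan blocks of $H^2(\mathbb{D}^n)$: a short proof]
{A short proof of the classification of Jordan blocks of $H^2(\mathbb{D}^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Sarkar states that a quotient module of $H^2(\D^n)$,
$n\geq 2$, is doubly commuting exactly when it is a tensor product of
$n$ quotient modules of $H^2(\D)$. We give a short elementary proof.
One observation on Taylor coefficients, applied twice, shows that a
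submodule with doubly commuting quotient is generated by the functions
of one variable that it contains. The argument needs no description of
reducing subspaces, no dilation theory and no induction on $n$. The
Beurling type description of these submodules follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc and $\mathbb{N}=\{0,1,2,\ldots\}$. The
\emph{Hardy space} $H^2(\D^n)$ is the Hilbert space of holomorphic
functions on $\D^n$ in which the monomials
$\bm{z}^{\bm{k}}=z_1^{k_1}\cdots z_n^{k_n}$, $\bm{k}\in\mathbb{N}^n$,
form an orthonormal basis. We identify it with
$H^2(\D)\otimes\cdots\otimes H^2(\D)$ by matching $\bm{z}^{\bm{k}}$
with $z^{k_1}\otimes\cdots\otimes z^{k_n}$. The operator $M_{z_i}$ of
multiplication by $z_i$ then acts on the $i$th factor alone. Hence
these operators commute, and
\begin{equation}\label{shifts}
M_{z_j}^*M_{z_i}=M_{z_i}M_{z_j}^*\qquad(i\neq j).
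\end{equation}

A \emph{submodule} is a closed subspace invariant under every
$M_{z_i}$. A \emph{quotient module} is the orthogonal complement of a
submodule, that is, a closed subspace $\clq$ invariant under every
$M_{z_i}^*$. With $P_{\clq}$ denoting the orthogonal projection onto
$\clq$, the compressed shifts and their adjoints are
\begin{equation}\label{compress}
C_{z_i}=P_{\clq}M_{z_i}|_{\clq},\qquad C_{z_i}^*=M_{z_i}^*|_{\clq}.
\end{equation}

\medskip
\noindent\textsf{One variable:} Beurling's theorem \cite{B} says that
the submodules of $H^2(\D)$ are the spaces $\Theta H^2(\D)$, where
$\Theta$ is inner or zero. We write
$\clq_\Theta=(\Theta H^2(\D))^\perp$. For inner $\Theta$ these are the
classical Jordan blocks.

\medskip
\noindent\textsf{Several variables:} From now on $n\geq2$. We use the
terminology of \cite{S}.

\begin{Definition}
A quotient module $\clq$ of $H^2(\D^n)$ is doubly commuting if
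$C_{z_j}^*C_{z_i}=C_{z_i}C_{z_j}^*$ whenever $i\neq j$. In that case
the submodule $\clq^\perp$ is called co-doubly commuting, and $\clq$ is
called a Jordan block unless it is the whole space.
\end{Definition}

Following work of Douglas and Yang \cite{DY} and of Izuchi and Nakazi
\cite{IN}, the doubly commuting quotient modules over the bidisc were
determined by Izuchi, Nakazi and Seto \cite{INS}. That case was
revisited in \cite{II}. Sarkar \cite[Theorem 3.2]{S} proved for every
$n$ that they are the tensor products
$\clq_1\otimes\cdots\otimes\clq_n$ of quotient modules of $H^2(\D)$.
His proof describes the reducing subspaces of
$(M_{z_2},\ldots,M_{z_n})$, and then, through an analysis of the defect
space, those of a compressed shift tensored with the identity. These
two descriptions split off one factor, and the procedure is iterated.

The later proofs for general $n$ that we know of belong to wider
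theories. Chattopadhyay, Das and Sarkar \cite{CDS} keep the same plan
for reproducing kernel modules, and find the reducing subspaces from
the commutation theorem for tensor products of von Neumann algebras.
Bhattacharyya, Narayanan and Sarkar \cite{BNS} use isometric dilations
and characteristic functions, and Dan and Guo \cite{DG} develop such a
model theory in infinitely many variables. Recently Barik, Jain and
Panja \cite{BJP} recovered the result from a tensor decomposition
theorem for operators $T$ such that the products $T^{*p}T^q$ span an
ultraweakly dense set of operators.

Our proof works with the submodule $\cls=\clq^\perp$ and treats all the
variables at once. Let $\clt$ be the submodule generated by the
functions of one variable in $\cls$. A look at Taylor coefficients
shows that a subset of $\cls$ which is invariant under $n-1$ of the
backward shifts lies in $\clt$. If $\clq$ is doubly commuting, this
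applies first to $P_{\cls}(z_i\clq)$ and then to $\cls\ominus\clt$. So
$\cls=\clt$, which is the theorem. Nothing about the structure of
quotient modules in one variable is used. Beurling's theorem enters
only afterwards, to express the result through inner functions.

The ingredients have precedents. The two identities in Section 2 are
standard, and both occur in \cite[Proposition 2.4 and Lemma 2.5]{S}.
Our final step is akin to the fact, exploited in \cite{CDS}, that two
nonzero quotient modules of $H^2(\D)$ are never orthogonal. For $n=2$,
to our recollection, the operators $P_{\cls}M_{z_i}|_{\clq}$ and the
one variable parts of $\cls$ already appear in \cite{IN,INS}. We have
not been able to compare our argument in detail with the main proofs of
\cite{IN,INS,II,DG,BJP}. What we contribute is the double application
of Lemma \ref{key}, which takes the place of the reducing subspace
theory and the iteration in \cite{S}.

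Section 2 sets up notation and proves the lemma. Section 3 contains the
classification of quotient modules, and Section 4 restates it for
submodules.

\section{Preparatory results}

We first compute the orthogonal complement of a tensor product. Given
submodules $\cls_1,\ldots,\cls_n$ of $H^2(\D)$, put
$\clq_i=\cls_i^\perp$ and
\[
\tilde{\cls}_i=H^2(\D)\otimes\cdots\otimes
\underbrace{\cls_i}_{i\text{th}}\otimes\cdots\otimes H^2(\D).
\]
Thus $\tilde{\cls}_i$ is the submodule of $H^2(\D^n)$ generated by the
functions $\varphi(z_i)$ with $\varphi\in\cls_i$. We have
\begin{equation}\label{perp}
(\clq_1\otimes\cdots\otimes\clq_n)^\perp
=\tilde{\cls}_1+\cdots+\tilde{\cls}_n.
\end{equation}
Indeed, the inclusion $\supseteq$ is clear, and $\subseteq$ follows
from the telescoping sum
\[
I-P_{\clq_1}\otimes\cdots\otimes P_{\clq_n}
=\sum_{i=1}^n P_{\clq_1}\otimes\cdots\otimes P_{\clq_{i-1}}\otimes
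P_{\cls_i}\otimes I\otimes\cdots\otimes I.
\]
In particular, the right side of \eqref{perp} is closed, so it is a
submodule.

Now let $\cls$ be any submodule of $H^2(\D^n)$. Its \emph{one variable
parts} are
\begin{equation}\label{parts}
\cls_i=\{\varphi\in H^2(\D):\varphi(z_i)\in\cls\}\qquad(1\leq i\leq n).
\end{equation}
Since $\cls$ is closed and invariant under the shifts, each $\cls_i$ is
a submodule of $H^2(\D)$, and $\tilde{\cls}_i\subseteq\cls$.

\begin{Lemma}\label{key}
Let $\cls$ be a submodule of $H^2(\D^n)$ with one variable parts
$\cls_1,\ldots,\cls_n$, and fix $i$. If a subset $\clx\subseteq\cls$
satisfies $M_{z_j}^*\clx\subseteq\clx$ for all $j\neq i$, then
$\clx\subseteq\tilde{\cls}_i$.
\end{Lemma}

\begin{proof}
Expand $h\in\clx$ in the variables other than $z_i$:
\[
h=\sum_{\bm{k}\in\mathbb{N}^n,\ k_i=0}\bm{z}^{\bm{k}}h_{\bm{k}}(z_i),
\qquad h_{\bm{k}}\in H^2(\D).
\]
The series is orthogonal and converges in norm. Write
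$M^{*\bm{k}}=M_{z_1}^{*k_1}\cdots M_{z_n}^{*k_n}$. The operator
$I-M_{z_j}M_{z_j}^*$ sets $z_j$ equal to $0$, so, multiplying out with
the help of \eqref{shifts},
\[
h_{\bm{k}}(z_i)
=\prod_{j\neq i}(I-M_{z_j}M_{z_j}^*)\,M^{*\bm{k}}h
=\sum_{\bm{l}\in\{0,1\}^n,\ l_i=0}(-\bm{z})^{\bm{l}}\,
M^{*(\bm{k}+\bm{l})}h.
\]
Each vector $M^{*(\bm{k}+\bm{l})}h$ here lies in $\clx\subseteq\cls$.
As $\cls$ is a submodule, $h_{\bm{k}}(z_i)\in\cls$. Thus every
$h_{\bm{k}}$ belongs to $\cls_i$, and $h\in\tilde{\cls}_i$.
\end{proof}

\section{Quotient modules}

We can now prove the classification, \cite[Theorem 3.2]{S}.

\begin{Theorem}\label{main}
A quotient module $\clq$ of $H^2(\D^n)$ is doubly commuting if and only
if
\[
\clq=\clq_1\otimes\cdots\otimes\clq_n
\]
for some quotient modules $\clq_1,\ldots,\clq_n$ of $H^2(\D)$.
\end{Theorem}

\begin{proof}
On such a tensor product, $C_{z_i}$ acts as $P_{\clq_i}M_z|_{\clq_i}$
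on the $i$th factor and as the identity on the others. Hence it
commutes with $C_{z_j}^*$ for $j\neq i$.

Conversely, suppose that $\clq$ is doubly commuting. Let
$\cls_1,\ldots,\cls_n$ be the one variable parts of $\cls=\clq^\perp$,
and consider the submodule
$\clt=\tilde{\cls}_1+\cdots+\tilde{\cls}_n\subseteq\cls$. By
\eqref{perp}, it suffices to show that $\cls=\clt$.

Fix $i$ and let
\[
\clx_i=\{z_if-C_{z_i}f:f\in\clq\}=P_{\cls}(z_i\clq)\subseteq\cls.
\]
For $f\in\clq$ and $j\neq i$, equations \eqref{shifts} and
\eqref{compress} and the hypothesis give
\[
M_{z_j}^*(z_if-C_{z_i}f)=z_i(C_{z_j}^*f)-C_{z_i}(C_{z_j}^*f)\in\clx_i.
\]
By Lemma \ref{key}, $\clx_i\subseteq\clt$, and so
$z_i\clq\subseteq\clq\oplus\clt$.

This holds for every $i$, so $\clq\oplus\clt$ is a submodule. Its
orthogonal complement $\cls\ominus\clt$ is therefore a subset of $\cls$
invariant under every $M_{z_j}^*$. By Lemma \ref{key} again,
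$\cls\ominus\clt\subseteq\clt$. Hence $\cls\ominus\clt=\{0\}$.
\end{proof}

Applying Beurling's theorem to each factor, we obtain
\cite[Corollary 3.3]{S}.

\begin{Corollary}\label{inner}
The doubly commuting quotient modules of $H^2(\D^n)$ are exactly the
spaces $\clq_{\Theta_1}\otimes\cdots\otimes\clq_{\Theta_n}$, where each
$\Theta_i\in H^\infty(\D)$ is inner or zero.
\end{Corollary}

The factors are unique when $\clq\neq\{0\}$. To see this, let
$\clq=\clr_1\otimes\cdots\otimes\clr_n$ with nonzero quotient modules
$\clr_j$. A proper submodule does not contain $1$, so
$P_{\clr_j}1\neq0$ for all $j$. For $\varphi\in H^2(\D)$, the vector
\[
P_{\clq}\big(\varphi(z_i)\big)=P_{\clr_1}1\otimes\cdots\otimes
P_{\clr_i}\varphi\otimes\cdots\otimes P_{\clr_n}1
\]
therefore vanishes exactly when $\varphi\perp\clr_i$. So $\clr_i^\perp$
is the $i$th one variable part \eqref{parts} of $\clq^\perp$, which
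depends only on $\clq$.

\section{Submodules}

It remains to read off the Beurling type theorem,
\cite[Theorem 4.1]{S}. For $\Theta_i\in H^\infty(\D)$ we write
$\tilde{\Theta}_i(\bm{z})=\Theta_i(z_i)$.

\begin{Theorem}\label{sub}
A nonzero submodule $\cls$ of $H^2(\D^n)$ is co-doubly commuting if and
only if
\[
\cls=\sum_{i\in A}\tilde{\Theta}_iH^2(\D^n)
\]
for some nonempty set $A\subseteq\{1,\ldots,n\}$ and inner functions
$\Theta_i\in H^\infty(\D)$, $i\in A$. Every sum of this form is closed,
and
\[
P_{\cls^\perp}=I-P_{\cls}
=\prod_{i\in A}\big(I-M_{\tilde{\Theta}_i}M_{\tilde{\Theta}_i}^*\big).
\]
\end{Theorem}

\begin{proof}
Let each of $\Theta_1,\ldots,\Theta_n$ be inner or zero, and take
$\cls_i=\Theta_iH^2(\D)$ in \eqref{perp}. The multiplication operator
$M_{\tilde{\Theta}_i}=I\otimes\cdots\otimes
M_{\Theta_i}\otimes\cdots\otimes I$ is an isometry or zero, and its
range is $\tilde{\cls}_i$. Hence
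\[
(\clq_{\Theta_1}\otimes\cdots\otimes\clq_{\Theta_n})^\perp
=\sum_{i\in A}\tilde{\Theta}_iH^2(\D^n),
\qquad A=\{i:\Theta_i\neq0\}.
\]
This space is closed, and it is nonzero exactly when $A$ is nonempty.
The equivalence now follows from Corollary \ref{inner}. The projection
formula is the tensor product of the identities
$P_{\clq_{\Theta_i}}=I-M_{\Theta_i}M_{\Theta_i}^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJP} S. Barik, S. Jain and S. Panja, \emph{Doubly commuting
invariant and co-invariant subspaces}, preprint (2026),
arXiv:2610.18403.

\bibitem{B} A. Beurling, \emph{On two problems concerning linear
transformations in Hilbert space}, Acta Math. 81 (1949), 239--255.

\bibitem{BNS} T. Bhattacharyya, E. K. Narayanan and J. Sarkar,
\emph{Analytic model of doubly commuting contractions},
arXiv:1310.0950.

\bibitem{CDS} A. Chattopadhyay, B. K. Das and J. Sarkar, \emph{Tensor
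product of quotient Hilbert modules}, arXiv:1310.5122.

\bibitem{DG} H. Dan and K. Guo, \emph{Dilation theory and analytic
model theory for doubly commuting sequences of
$C_{\cdot0}$-contractions}, arXiv:1907.05815.

\bibitem{DY} R. G. Douglas and R. Yang, \emph{Operator theory in the
Hardy space over the bidisk (I)}, Integral Equations Operator Theory 38
(2000), 207--221.

\bibitem{II} K. J. Izuchi and K. H. Izuchi, \emph{Commutativity in
two-variable Jordan blocks on the Hardy space}, Acta Sci. Math.
(Szeged) 78 (2012).

\bibitem{IN} K. Izuchi and T. Nakazi, \emph{Backward shift invariant
subspaces in the bidisc}, Hokkaido Math. J. 33 (2004), 247--254.

\bibitem{INS} K. Izuchi, T. Nakazi and M. Seto, \emph{Backward shift
invariant subspaces in the bidisc. II}, J. Operator Theory 51 (2004),
361--376.

\bibitem{S} J. Sarkar, \emph{Jordan blocks of $H^2(\mathbb{D}^n)$},
J. Operator Theory 72 (2014), 371--385. Statement numbers refer to
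arXiv:1303.1041.

\end{thebibliography}

\end{document}
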